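\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\h}{{\mathbb H}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}

\title[Dual groups of $\mathscr{L}_\infty$-spaces]
{On the unitary representability of dual groups of
$\mathscr{L}_\infty$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22A10, 43A35, 46A11, 46B07}
\keywords{Unitarily representable group, dual group,
$\mathscr{L}_\infty$-space, compact convergence, uniform embedding}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of a theorem of Galindo: under
compact convergence, the dual of an $\mathscr{L}_\infty$-space is
isomorphic to a subspace of a power of $\ell_1$, and thus to a
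subgroup of a unitary group. The embedding consists in restricting
functionals to an increasing sequence of finite-dimensional subspaces,
with weights $2^{-n}$. Nothing about $\mathscr{L}_\infty$-spaces is
used except their definition.

We also give an elementary proof that the conclusion fails for the
dual of $\ell_1$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}
This note is concerned with \emph{unitarily representable} groups,
that is, with the topological groups that are isomorphic to a group of
unitary operators under the strong operator topology. Among them are
the locally compact groups and, by the work of Schoenberg \cite{scho}
(see also \cite{megr}), the spaces $L_p$ for $1\leq p\leq 2$. Galindo
\cite[Theorem 3.3]{gali} added to this list the dual of every
$\mathscr{L}_\infty$-space $E$, equipped with the topology of compact
convergence, by embedding it in a power of $\ell_1$. Taking $E=C(X)$,
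he settled the case of the free locally convex space $L(X)$ and the
free Abelian group $A(X)$ on a compact space $X$.

Galindo's proof rests on a covering theorem of Fonf, Johnson, Plichko
and Shevchyk \cite[Theorem 4.3 and Remark 4.5]{fjps}, which supplies,
for each compact $K\subset E$, an injective compact operator from
$c_0$ to $E$ that maps the unit ball onto a set containing $K$. A
related, earlier covering theorem is due to Pi\~neiro and
Rodr\'{\i}guez-Piazza \cite{pine}: the compact subsets of a Banach
space lie in compact ranges of vector measures exactly when its dual
embeds in an $L_1$-space. Uspenskij \cite{uspe} treated $L(X)$ and
$A(X)$ for all Tychonoff spaces $X$ by means of the Bartle--Graves
theorem. His argument depends on the universal property of $L(X)$ and
does not address general $\mathscr{L}_\infty$-spaces.

We show in Section \ref{dual} that no covering theorem is needed. On
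the dual of \emph{any} normed space, compact convergence is defined by
the seminorms
\[ f\longmapsto \sum_{n\geq 1}2^{-n}\,\|f|_{F_n}\|, \]
where $F_1\subset F_2\subset\cdots$ are finite-dimensional subspaces.
This takes two short estimates (Lemma \ref{key}). In an
$\mathscr{L}_\infty$-space the $F_n$ can be chosen, by definition, so
that each term is a sum of absolute values up to a fixed constant. The
formula is then already an $\ell_1$-norm. The step from $\ell_1$ to
unitary operators is carried out in Section \ref{unit} by writing the
representation down, so that neither Schoenberg's theorem nor a
criterion for unitary representability has to be quoted. Section
\ref{limits}, which is independent of the proof of the main theorem,
shows that the hypothesis on $E$ cannot be dropped.

Our notation is as follows. Normed spaces may be real or complex and
need not be separable, $B_E$ is the closed unit ball of $E$, and $e_j$
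is the $j$th unit vector of a sequence space. For a nonempty compact
set $K\subset E$ and $f\in E^\ast$ we put
$p_K(f)=\sup_{x\in K}|f(x)|$. These seminorms define the topology
$\tau_k(E)$ of compact convergence; by homogeneity, those with
$K\subset B_E$ suffice. As in \cite{gali},
$\widehat{E}=(E^\ast,\tau_k(E))$ is called the \emph{dual group} of
$E$. A \emph{uniform embedding} is a uniform homeomorphism onto a
subset.

\section*{Acknowledgement of sources}
Theorems \ref{main} and \ref{neg} are Galindo's, and Lemma \ref{ell1}
is well known (see \cite{scho,megr,uspe}). What is offered here is a
shorter route to them, built from classical devices. The use of
independent Cauchy variables in Lemma \ref{ell1} is the standard
stable-law construction, as in \cite{bdk}. The telescoping sum in
Lemma \ref{key} is the idea behind Grothendieck's description of
compact sets by null sequences \cite{grot}, and sums of
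finite-dimensional spaces were used by Johnson \cite{john} and Figiel
\cite{figi} to factor compact operators. Taking one copy of $\ell_1$
for each compact set follows \cite{gali}. The averaging in Section
\ref{limits} is modelled on Minlos's lemma \cite{minl}.

\section{Unitary representability of powers of $\ell_1$}\label{unit}
The only formula we take for granted is the Fourier transform of the
Cauchy distribution,
\begin{equation}\label{cauchy}
\int_{\R}e^{its}\,\frac{ds}{\pi(1+s^2)}=e^{-|t|}\qquad(t\in\R).
\end{equation}

\begin{lemma}\label{ell1}
For every set $\Gamma$, the additive group $(\ell_1)^\Gamma$ is
unitarily representable and embeds uniformly in $(\ell_2)^\Gamma$.
\end{lemma}
\begin{proof}
Separating real and imaginary parts identifies complex $\ell_1$ with
real $\ell_1$ as a topological group, so we take real scalars. Let
$\mu$ be the product of Cauchy distributions on $\R^{\N}$. For a
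finitely supported $a\in\ell_1$ put
$u_a(\omega)=\exp\bigl(i\sum_j a_j\omega_j\bigr)$. By \eqref{cauchy},
$\int u_a\overline{u_b}\,d\mu=e^{-\|a-b\|_1}$. Thus, in $L_2(\mu)$,
\begin{equation}\label{u}
|u_a|=1,\qquad u_{a+b}=u_au_b,\qquad
\|u_a-u_b\|_2^2=2-2e^{-\|a-b\|_1}.
\end{equation}
By the last identity $a\mapsto u_a$ is uniformly continuous, so it
extends continuously to $\ell_1$, and \eqref{u} persists (for the
first two identities, pass to almost everywhere convergent
subsequences). The last identity now says that $a\mapsto u_a$ is a
uniform embedding of $\ell_1$ in $L_2(\mu)\cong\ell_2$. Applied
coordinatewise, it embeds $(\ell_1)^\Gamma$ uniformly in
$(\ell_2)^\Gamma$.

Let $\h$ be the Hilbert sum of $\Gamma$ copies of $L_2(\mu)$. For
$\mathbf a=(a^\gamma)\in(\ell_1)^\Gamma$, let $\rho(\mathbf a)$
multiply the $\gamma$th summand by $u_{a^\gamma}$. By \eqref{u},
$\rho$ is a homomorphism into the unitary group of $\h$, and for a
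bounded function $\xi$ in the $\gamma$th summand
\[
\|\rho(\mathbf a)\xi-\rho(\mathbf b)\xi\|^2\leq
\|\xi\|_\infty^2\bigl(2-2e^{-\|a^\gamma-b^\gamma\|_1}\bigr),
\quad\text{with equality if }\xi=1.
\]
Such vectors span a dense subspace of $\h$ and the operators are
isometries, so the inequality makes $\rho$ strongly continuous. The
equality shows that $\rho$ is injective and that $\rho^{-1}$ is
continuous.
\end{proof}

\section{Embedding dual groups in powers of $\ell_1$}\label{dual}
We begin with the description of compact convergence announced in the
Introduction.

\begin{lemma}\label{key}
Let $F_1\subset F_2\subset\cdots$ be finite-dimensional subspaces of a
normed space $E$, and put $q(f)=\sum_{n\geq1}2^{-n}\|f|_{F_n}\|$ for
$f\in E^\ast$.
\begin{enumerate}
\item[(a)] The set $L=\bigcup_{n\geq1}\frac1n B_{F_n}$ is compact, and
$q\leq 2p_L$.
\item[(b)] If $x\in B_E$ and $\operatorname{dist}(x,F_n)\leq2^{-n}$
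for all $n$, then $|f(x)|\leq 3q(f)$ for all $f\in E^\ast$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The sets $\frac1nB_{F_n}$ are compact, and every neighbourhood of
the point $0\in L$ contains all but finitely many of them. Hence $L$
is compact. Moreover $\|f|_{F_n}\|\leq n\,p_L(f)$ and
$\sum_{n\geq 1} n2^{-n}=2$.

(b) Put $x_0=0$ and choose $x_n\in F_n$ with $\|x-x_n\|\leq2^{-n}$.
For $n\geq1$ the vector $x_n-x_{n-1}$ lies in $F_n$ and has norm at
most $3\cdot2^{-n}$. Since $x_n\to x$,
\[
|f(x)|\leq\sum_{n\geq1}|f(x_n-x_{n-1})|\leq 3q(f).\qedhere
\]
\end{proof}

By definition \cite{lipe}, a Banach space $E$ is an
\emph{$\mathscr{L}_\infty$-space} if there is $\lambda\geq1$ such that
every finite subset of $E$ lies in a finite-dimensional subspace $F$
that is $\lambda$-isomorphic to $\ell_\infty^m$, where $m=\dim F$.
This means that $B_F\subset T(B_{\ell_\infty^m})\subset\lambda B_F$
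for some isomorphism $T\colon\ell_\infty^m\to F$. Writing $y_j=Te_j$
and taking the supremum of $|f|$ over each of these three sets, we get
\begin{equation}\label{local}
\|f|_F\|\leq\sum_{j=1}^m|f(y_j)|\leq\lambda\|f|_F\|
\qquad(f\in E^\ast).
\end{equation}

\begin{theorem}[Galindo, Theorem 3.3 of \cite{gali}]\label{main}
Let $E$ be an $\mathscr{L}_\infty$-space. Then $\widehat E$ is
linearly homeomorphic to a subspace of a power of $\ell_1$.
Consequently $\widehat E$ is unitarily representable and embeds
uniformly in a power of $\ell_2$.
\end{theorem}
\begin{proof}
Let $\mathcal K$ be the family of nonempty compact subsets of $B_E$,
and fix $K\in\mathcal K$. Starting from $F_0=\{0\}$, use the
definition to choose a finite-dimensional subspace $F_n$ containing
$F_{n-1}$ and a finite $2^{-n}$-net of $K$, together with vectors
$y_{n,1},\dots,y_{n,m_n}$ that satisfy \eqref{local} for $F=F_n$.
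Define
\[
S_Kf=\bigl(2^{-n}f(y_{n,j})\bigr)_{n\geq1,\ 1\leq j\leq m_n},
\]
listed as a single sequence. With $q$ and $L$ as in Lemma \ref{key},
\eqref{local} gives $q(f)\leq\|S_Kf\|_1\leq\lambda q(f)$, and the
lemma then gives
\begin{equation}\label{sandwich}
\tfrac13\,p_K(f)\leq\|S_Kf\|_1\leq2\lambda\,p_L(f)
\qquad(f\in E^\ast).
\end{equation}
By the upper bound, the linear map $f\mapsto(S_Kf)_{K\in\mathcal K}$
from $\widehat E$ to $(\ell_1)^{\mathcal K}$ is continuous. By the
lower bound, it is injective and its inverse is continuous on its
range. Lemma \ref{ell1} yields the remaining assertions.
\end{proof}

The applications in \cite[Section 3]{gali} to duals of commutative
$C^\ast$-algebras, to preduals of commutative von Neumann algebras,
and to $L(X)$ and $A(X)$ for compact $X$ follow as they do there. Each
of these groups is a topological subgroup of the dual group of a space
$C_0(\Omega)$, and $C_0(\Omega)$ is an $\mathscr{L}_\infty$-space.

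\begin{remark}
The saving over the original proof can be located precisely. The map
$S_K$ is the adjoint of the compact operator $R\colon c_0\to E$ that
sends the unit vectors to the vectors $2^{-n}y_{n,j}$. By the bipolar
theorem, the lower bound in \eqref{sandwich} says that $K$ lies in the
closure of $3R(B_{c_0})$. The result quoted in \cite{gali} gives a
covering without closure by an injective operator, and the embedding
needs neither refinement. Once injectivity is given up, the spaces
$F_n$ may overlap, and there is no need to relate the basis of one to
the basis of the next.
\end{remark}

\section{On the limits of the theorem}\label{limits}
Theorem \ref{main} does not hold for all Banach spaces. In \cite{gali}
this is deduced from Nikishin's factorization theorem and a theorem on
operators from $c_0$ to $L_p$ with $p<1$. Bochner's theorem on $\R^n$
is enough: a continuous positive definite function with value $1$ at
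the origin is the Fourier transform of a probability measure. We also
use the inequality
\begin{equation}\label{sinc}
\Bigl(\frac{\sin s}{s}\Bigr)^2\Bigl(1+\frac{s^2}{3}\Bigr)\leq1
\qquad(s\in\R).
\end{equation}
For $s^2\geq3/2$ it follows from $|\sin s|\leq1$. For $s^2\leq3/2$,
the Taylor estimate $\sin^2s\leq s^2-s^4/3+2s^6/45$ bounds the
left-hand side by $1-s^4/15+2s^6/135\leq1$.

\begin{theorem}[Galindo, Theorem 4.3 and Corollary 4.4 of
\cite{gali}]\label{neg}
Neither $(c_0,\tau_k(\ell_1))$ nor the larger group
$\widehat{\ell_1}$ is unitarily representable.
\end{theorem}
\begin{proof}
It suffices to consider the subgroup of real sequences in $c_0$.
Suppose that $\rho$ embeds it in a unitary group, and let $K$ be the
compact set $\{0\}\cup\{j^{-1/4}e_j: j\geq1\}\subset\ell_1$. Since
$\rho^{-1}$ is continuous, there are unit vectors $\xi_1,\dots,\xi_r$
and $\varepsilon>0$ such that the positive definite function
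\[
\phi(x)=\frac1r\sum_{k=1}^r
\operatorname{Re}\langle\rho(x)\xi_k,\xi_k\rangle
=1-\frac1{2r}\sum_{k=1}^r\|\rho(x)\xi_k-\xi_k\|^2
\]
satisfies $1-\phi(x)\geq5\varepsilon$ whenever $p_K(x)\geq1$. Since
$\phi$ is continuous, and a fortiori norm continuous, there is
$\delta>0$ with $\phi\geq1-\varepsilon$ on $\delta B_{c_0}$.

Fix $n$. On $\R^n=\operatorname{span}\{e_1,\dots,e_n\}$ we have
$\phi(x)=\int\cos\langle x,\omega\rangle\,d\nu(\omega)$ for a
probability measure $\nu$. Averaging over $x\in[-\delta,\delta]^n$
gives
\[
\int h\,d\nu\geq1-\varepsilon,\qquad\text{where}\quad
h(\omega)=\prod_{j=1}^n\frac{\sin\delta\omega_j}{\delta\omega_j}\leq1.
\]
Hence $\nu\{h<1/2\}\leq2\varepsilon$. Where $h\geq1/2$, inequality
\eqref{sinc} gives
$1+\frac{\delta^2}{3}\sum_j\omega_j^2\leq h^{-2}\leq4$, so that
$\sum_j\omega_j^2\leq9/\delta^2$. Now $p_K(n^{1/4}e_j)\geq1$ for
$j\leq n$, and $1-\cos s\leq\min\{2,s^2/2\}$. Therefore
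\[
5\varepsilon\leq
\frac1n\sum_{j=1}^n\int\bigl(1-\cos(n^{1/4}\omega_j)\bigr)\,d\nu
\leq4\varepsilon+\frac{9}{2\delta^2\sqrt n}.
\]
As $\varepsilon$ and $\delta$ do not depend on $n$, this is false for
large $n$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bdk} J. Bretagnolle, D. Dacunha-Castelle and J.-L. Krivine,
\emph{Lois stables et espaces $L^p$}, Ann. Inst. H. Poincar\'e Sect. B
\textbf{2} (1965/66), 231--259.

\bibitem{figi} T. Figiel, \emph{Factorization of compact operators and
applications to the approximation problem}, Studia Math. \textbf{45}
(1973), 191--210.

\bibitem{fjps} V. P. Fonf, W. B. Johnson, A. M. Plichko and V. V.
Shevchyk, \emph{Covering a compact set in a Banach space by an
operator range of a Banach space with basis}, Trans. Amer. Math. Soc.
\textbf{358} (2006), 1421--1434.

\bibitem{gali} J. Galindo, \emph{On unitary representability of
topological groups}, Math. Z. \textbf{263} (2009), 211--220.
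Statements are numbered as in arXiv:math/0607193.

\bibitem{grot} A. Grothendieck, \emph{Produits tensoriels topologiques
et espaces nucl\'eaires}, Mem. Amer. Math. Soc. \textbf{16} (1955).

\bibitem{john} W. B. Johnson, \emph{Factoring compact operators},
Israel J. Math. \textbf{9} (1971), 337--345.

\bibitem{lipe} J. Lindenstrauss and A. Pe{\l}czy\'nski,
\emph{Absolutely summing operators in $\mathscr{L}_p$-spaces and their
applications}, Studia Math. \textbf{29} (1968), 275--326.

\bibitem{megr} M. Megrelishvili, \emph{Reflexively but not unitarily
representable topological groups}, Topology Proc. \textbf{25} (2000),
615--625.

\bibitem{minl} R. A. Minlos, \emph{Generalized random processes and
their extension to a measure} (Russian), Trudy Moskov. Mat. Obshch.
\textbf{8} (1959), 497--518.

\bibitem{pine} C. Pi\~neiro and L. Rodr\'{\i}guez-Piazza, \emph{Banach
spaces in which every compact lies inside the range of a vector
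measure}, Proc. Amer. Math. Soc. \textbf{114} (1992), 505--517.

\bibitem{scho} I. J. Schoenberg, \emph{Metric spaces and positive
definite functions}, Trans. Amer. Math. Soc. \textbf{44} (1938),
522--536.

\bibitem{uspe} V. V. Uspenskij, \emph{Unitary representability of free
abelian topological groups}, Appl. Gen. Topol. \textbf{9} (2008),
197--204; arXiv:math/0604253.
\end{thebibliography}
\end{document}
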